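# On Alexandrov's theorem in homogeneous spaces with an expanding vector field and applications to Berger spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, in a bounded region of a homogeneous Riemannian manifold carrying an expanding vector field, the only domains whose boundary has large constant mean curvature are the standard small balls. The expansion may degenerate at the boundary of the region, and nothing is assumed about topology, area or stability. As an application, we find the sharp threshold for Alexandrov's theorem at large mean curvature in hemispheres of Berger spheres, in every odd dimension. In $\mathbb E^3(\kappa,\tau)$ the threshold is $\kappa=8\tau^2$.

## 1. Introduction

Rigidity of constant mean curvature (CMC) hypersurfaces can be asked locally or globally. The local question is answered by the equivariant implicit function theorem of Bettiol, Piccione and Siciliano [4], which describes all CMC embeddings near a nondegenerate one. The model for the global question is Alexandrov's theorem [3]: a closed embedded CMC hypersurface of Euclidean space, of hyperbolic space or of a round hemisphere is a sphere.

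The classical proofs use reflections or a conformal vector field, and most homogeneous spaces have neither. In this paper we use a vector field $X$ whose flow merely increases lengths. Two features matter for the application:

1. the tensor $\mathcal L_X\overline g$ may be far from a multiple of the metric;
2. it may vanish on the boundary of the region considered.

A homogeneous manifold has, for every large $H$, a canonical small CMC sphere around each point (Proposition 2.2). We call the domains they bound *model balls*. Our abstract result is the following.

**Theorem A.** *Let $(\overline M,\overline g)$ be a connected oriented homogeneous Riemannian manifold of dimension $m+1\ge3$, and let $U\ne\overline M$ be a relatively compact open set. Suppose that a smooth vector field $X$, defined near $\overline U$, satisfies*
$$\mathcal L_X\overline g\ \ge\ c_0\,\operatorname{dist}(\cdot,\overline M\setminus U)\,\overline g\quad\text{in }U \tag{1.1}$$
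*for some $c_0>0$. Then there is $H_0$ such that every connected open set $\Omega\subset U$ with smooth boundary of constant mean curvature $H\ge H_0$ is a model ball.*

Let $g_1$ be the round metric of $\mathbb S^{2n+1}\subset\mathbb C^{n+1}$, $n\ge1$, and let $\eta=g_1(iz,\cdot)$. The *Berger metrics* are
$$g_\alpha=g_1+(\alpha-1)\eta^2,\qquad\alpha>0.$$
For $n=1$ these are, up to scale, the spaces $\mathbb E^3(\kappa,\tau)$ with $\alpha=4\tau^2/\kappa$. A *hemisphere* is a hemisphere of the round sphere.

**Theorem B.** *Let $n\ge1$.*

*(a) If $\alpha>1/2$, there is $H_0=H_0(n,\alpha)$ such that every closed connected embedded hypersurface with constant mean curvature $|H|\ge H_0$, contained in a closed hemisphere of $(\mathbb S^{2n+1},g_\alpha)$, bounds a model ball. In particular, it is a sphere invariant under a conjugate of $\mathrm U(n)$.*

*(b) If $\alpha<1/2$, then for every large $H$ each open hemisphere contains an embedded $\mathbb S^1\times\mathbb S^{2n-1}$ with constant mean curvature $H$.*

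The motivation is a conjecture recorded by Fernández and Mira in their ICM address [10, §4.5]. It states that closed embedded CMC surfaces in $\mathrm{Nil}_3$, in $\widetilde{\mathrm{PSL}}_2(\mathbb R)$ and in Berger hemispheres are rotational spheres. The conclusion is known for immersed spheres, by Abresch and Rosenberg [1], and for stable surfaces in $\mathrm{Nil}_3$, by Espinar and Mira [9]. In $\mathbb H^2\times\mathbb R$, where reflections exist, it is due to Hsiang and Hsiang [12].

Liu and Ma [14] recently disproved the Berger case when $\kappa>8\tau^2$, by constructing embedded tori for all large $H$. This is the case $n=1$ of part (b). They asked whether the other Berger spheres contain such examples. Part (a) shows that for large $H$ their range is optimal, apart from the endpoint.

Our results do not settle the conjecture in full. Mean curvatures below $H_0$ and the value $\alpha=1/2$ are not treated here.

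Large $H$ does not reduce the problem to a local one. After rescaling, an embedded hypersurface may resemble a cluster of spheres joined by arbitrarily thin necks, cf. [8], and there is no bound on their number. Moreover, the boundary of a Berger hemisphere contains closed geodesics, so no vector field is strictly expanding on the closed hemisphere.

The proof starts from the flux of Korevaar, Kusner and Solomon [13], viewed as a closed form on the tangent bundle as in [6]. We transport it to the cut locus of $\partial\Omega$, measuring distance with a family of balls that ends at the model ball. There the flux becomes a system of tensions, which cannot balance against an expanding field unless the cut locus is a point. The use of inscribed balls goes back to Montiel and Ros [16], see also Brendle [5]. Integration over the graph of a superdifferential is in the spirit of Fu [11].

## 2. Spheres of large mean curvature

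Let $G$ be the identity component of the isometry group of $\overline M$, and let $\mathfrak g$ be the space of Killing fields. The mean curvature of a boundary is $\frac1m\operatorname{div}\nu$, where $\nu$ is the outer unit normal.

In Sections 2 and 3 we set $\varepsilon=1/H$ and use the metric $g=\varepsilon^{-2}\overline g$, with $\varepsilon$ small. The prescribed mean curvature becomes $1$. The curvature tensor and its covariant derivatives are $O(\varepsilon^2)$. By homogeneity, every $v\in T_x\overline M$ is the value of some $\xi\in\mathfrak g$ with $|\nabla\xi(x)|\le C\varepsilon|v|$. Positive constants $C,C',c_1$ depend only on $(\overline M,\overline g)$, $U$, $X$ and $c_0$.

Denote points of $T\overline M$ by $(y,\nu)$, and let $D\nu$ be the covariant differential of $\nu$. For $\xi\in\mathfrak g$, let $\varphi_\xi$ be the $(m-1)$-form on $T\overline M$ whose value at $(y,\nu)$ is the pull-back of $\operatorname{vol}(\xi,\nu,\cdots)$. Put
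$$\omega^\natural_\xi=d\varphi_\xi-m\,y^*\iota_\xi\operatorname{vol}.$$
This form is closed, because $\operatorname{div}\xi=0$.

**Lemma 2.1.** *Let $|\nu|=1$, and let $V_1,\dots,V_m$ be tangent vectors at $(y,\nu)$. Assume that the vectors $w_k=dy(V_k)$ form a basis of $\nu^\perp$, and that $D\nu(V_k)=Aw_k$ for an endomorphism $A$ of $\nu^\perp$. Then*
$$\omega^\natural_\xi(V_1,\dots,V_m)=(\operatorname{tr}A-m)\,\langle\xi,\nu\rangle\,\operatorname{vol}(\nu,w_1,\dots,w_m).$$
*In particular, the boundary of a compact domain, with mean curvature function $h$, satisfies $\int(h-1)\langle\xi,\nu\rangle=0$.*

*Proof.* In $d\varphi_\xi$, differentiating $\xi$ contributes a multiple of the trace of $\nabla\xi$ on $\nu^\perp$, which is zero. Differentiating $\nu$ contributes $\operatorname{tr}A\,\langle\xi,\nu\rangle$. The last statement follows from Stokes' theorem. ∎

**Proposition 2.2.** *For small $\varepsilon$ there is a smooth isometry-invariant function $w$ on the unit tangent bundle, of size $O(\varepsilon^2)$ in each $C^k$ norm, such that for every $x$ the sphere*
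$$\{\exp_x((1+w(p))p):p\in T_x\overline M,\ |p|=1\}$$
*has mean curvature $1$.*

*Proof.* We combine the construction of Ye [17] with the flux argument of Kapouleas, as presented in [4, §2].

Fix $x$. In normal coordinates, $g$ depends smoothly on $\varepsilon$ and differs from the Euclidean metric by $O(\varepsilon^2)$. At $\varepsilon=0$ and $w=0$, the linearized mean curvature operator is $-\frac1m(\Delta_{\mathbb S^m}+m)$. Its kernel and cokernel are the linear functions.

The implicit function theorem gives a unique small pair $(w,a)$, with $w$ orthogonal to the linear functions, for which the mean curvature equals $1+\langle a,p\rangle$. Both $w$ and $a$ are $O(\varepsilon^2)$.

Apply Lemma 2.1 with $\xi(x)=a$ and $|\nabla\xi(x)|\le C\varepsilon|a|$. This gives $\int_{\mathbb S^m}\langle a,p\rangle^2=O(\varepsilon)|a|^2$, so $a=0$. Invariance follows from uniqueness. ∎

Fix a smooth function $\chi$ equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac12,\infty)$. For $Z\in T_x\overline M$ with $|Z|<2$, define
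$$E_x(Z)=\exp_x\big((1+\chi(|Z|)\,w(Z/|Z|))Z\big),\qquad c(x,E_x(Z))=\tfrac12|Z|^2 .$$
The function $c$ is smooth and $G$-invariant, and equals $\frac12\operatorname{dist}^2$ when $|Z|\le\frac14$. Set $B_t(x)=\{c(x,\cdot)<t^2/2\}$. The sets $B_1(x)$ are the *model balls*.

We work on the space
$$\mathfrak P=\{(x,t,p):x\in\overline M,\ 0<t\le1,\ p\in T_x\overline M,\ |p|\le1\},$$
with the notation
$$y=E_x(tp),\qquad R=1-t,\qquad\mathfrak e=\varepsilon^2t^2.$$
We identify $T_y\overline M$ with $T_x\overline M$ by parallel transport, and vectors with covectors. Subscripts on $c$ denote covariant derivatives at $(x,y)$. Put
$$q=-c_x/t,\qquad\nu=|p|\,c_y/|c_y|.$$
The field $\nu$ is smooth, since $\nu=p$ where $t|p|\le\frac14$. The Jacobi equation and Proposition 2.2 give
$$q,\ \nu,\ c_y/t=p+O(\mathfrak e),\qquad c_{xx},\ -c_{xy},\ c_{yy}=I+O(\mathfrak e). \tag{2.1}$$

Such expansions on $\mathfrak P$ are uniform and may be differentiated in $p$. For $t\ge\frac18$ they may be differentiated in all variables. Indeed, by invariance, derivatives in $x$ reduce to derivatives along the fibres.

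By (2.1), the map $p\mapsto q$ sends the closed unit ball diffeomorphically onto a convex body $K_{x,t}$, whose boundary has principal curvatures $1+O(\mathfrak e)$.

Now let $|p|=1$. Then $\nu$ is the outer normal of $B_t(x)$ at $y$. If $h$ is the mean curvature of $\partial B_t(x)$ at $y$, then $|c_y|(h-1)=R+O(\mathfrak e)$, and this quantity vanishes at $t=1$. Hence
$$|c_y|(h-1)=R/a^2,\qquad a=1+O(\mathfrak e). \tag{2.2}$$
Define $\ell\colon T_x\overline M\to\nu^\perp$ by $\langle\ell v,w\rangle=-a\,c_{xy}(v,w)$ for $w\in\nu^\perp$. Then
$$\ell=I-q\otimes q+O(\mathfrak e). \tag{2.3}$$
The tangent space of $\partial K_{x,t}$ at $q$ is $\{c_{xy}(\cdot,w):w\perp\nu\}$. So $\ker\ell$ is spanned by the outer unit normal $e=p+O(\mathfrak e)$ of $K_{x,t}$ at $q$. Comparison with inner and outer tangent spheres gives
$$\langle q'-q,e\rangle=-\big(\tfrac12+O(\mathfrak e)\big)|q'-q|^2\qquad\text{for }q'\in\partial K_{x,t}. \tag{2.4}$$

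## 3. The Alexandrov theorem for expanding vector fields

### 3.1. Conservation laws

Let $\mathcal C\subset T\mathfrak P$ be the hyperplane field $t\,dt=\langle c_x,dx\rangle$. Put $Y=-c_{xy}(\cdot,dy)$, so that $D(c_x)=c_{xx}\,dx-Y$. The vector-valued forms $dx$ and $Y$ are linear coordinates on $\mathcal C$.

For a symmetric endomorphism $S$ of $T_x\overline M$, let
$$L_S=\{dx=SY\}\subset\mathcal C .$$
We identify $L_S$ with $T_x\overline M$ by means of $Y$. Write $\|\xi\|=|\xi(x)|+|\nabla\xi(x)|$.

The function
$$\psi=\tfrac12t^2-c(x,y)=\tfrac12t^2(1-|p|^2)$$
vanishes exactly on $\{|p|=1\}$. It satisfies $d\psi=-\langle c_y,dy\rangle$ on $\mathcal C$.

**Proposition 3.1.** *There are closed $m$-forms $\omega_\xi$ on $\mathfrak P$, linear in $\xi\in\mathfrak g$, with the following properties.*

*(a) On the submanifold $\{|p|=1\}$, the form $\omega_\xi$ is the pull-back of $\omega_\xi^\natural$ by $(y,\nu)$.*

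*(b) On $\mathcal C$ we have $t\,\omega_\xi=\zeta_\xi+\rho_\xi$. The restriction of $\zeta_\xi$ to each $L_S$ is $\iota_V\operatorname{vol}$, where*
$$V=\big(mR-\operatorname{tr}(QS)+QS\big)\,\xi(x),\qquad Q=I-q\otimes q.$$
*The coefficients of $\rho_\xi$ in the monomials in $dx,Y$ are $O(\mathfrak e)\|\xi\|$. Those of the monomials containing no $dx$ are $O(\mathfrak eR)\|\xi\|$.*

*Proof.* The form $\omega^\natural_\xi$ has a leading term involving $\nabla\xi$, which would be too large near $\partial U$. We remove it by an exact correction, in the manner of Belinfante's symmetrization of a stress tensor.

To a field $W$ of skew endomorphisms associate the $(m-1)$-form
$$W^\flat=\tfrac12\sum_j\operatorname{vol}(We_j,e_j,\cdots),$$
where $(e_j)$ is an orthonormal frame. Then $dW^\flat=\iota_{\operatorname{div}W}\operatorname{vol}$, with $\operatorname{div}W=\sum_j(\nabla_{e_j}W)e_j$.

Take $W=\nabla\xi$, and define on $\mathfrak P$
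$$\kappa_0=y^*W^\flat,\qquad\kappa_1(V_1,\dots,V_{m-1})=\sum_kW^\flat(dy\,V_1,\dots,D\nu\,V_k,\dots,dy\,V_{m-1}),$$
$$\widetilde\omega_\xi=(y,\nu)^*\omega^\natural_\xi+d\Big(\psi\big((2/t-m)\kappa_0+\kappa_1\big)\Big).$$
This form is closed and satisfies (a).

*The Euclidean case.* Here $y=x+tp$, $\nu=q=p$, $Y=dy$, and $W$ is constant. Compute on a submanifold tangent to $L_S$, using $y$ as coordinate. With $J=\nabla\nu$ we have
$$tJ=I-QS,\qquad\nabla t=-Sp,\qquad\nabla\psi=-tp .$$
Put $b=mR-\operatorname{tr}(QS)$. The form $\omega^\natural_\xi$ corresponds to the vector
$$(\operatorname{tr}J-m)\xi(y)-J\xi(y)+Wp=t^{-1}(b+QS)\xi(x)+(b+1+QS)Wp, \tag{3.1}$$
where we used $\xi(y)=\xi(x)+tWp$.

Next, $\kappa_1=W_1^\flat$ with $W_1=(\operatorname{tr}J)W-JW-WJ^T$, and $\operatorname{div}W_1=0$. So the correction corresponds to the sum of the two vectors
$$W\nabla(2\psi/t-m\psi)=(mt-2)Wp+(1-|p|^2)WSp,$$
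$$W_1\nabla\psi=-\big(m-1-\operatorname{tr}(QS)\big)Wp-QSWp-(1-|p|^2)WSp.$$
This sum is $-(b+1+QS)Wp$, which cancels the last term of (3.1).

Let $\zeta_\xi$ be the Euclidean expression for $t\widetilde\omega_\xi$ in terms of $dx$, $Y$, $\xi(x)$ and $\nabla\xi(x)$, with $p$ replaced by $q$. It has the restriction stated in (b).

*The curved case.* On $\mathcal C$, the Jacobi equation and (2.1) give
$$dy=Y+O(\mathfrak e),\quad t\,D\nu=Y-Q\,dx+O(\mathfrak e),\quad dt=-\langle q,dx\rangle,\quad t^{-1}d\psi=-\langle q,Y\rangle+O(\mathfrak e).$$
Since $\nabla^2\xi$ is a contraction of the curvature with $\xi$, we also have
$$\xi(y)=\xi(x)+t\nabla_q\xi+O(\mathfrak e)\|\xi\|,\qquad t\nabla\xi(y)=t\nabla\xi(x)+O(\mathfrak e)\|\xi\|.$$
The forms $d\kappa_0$ and $t\,d\kappa_1$ involve only $\nabla^2\xi$ and the curvature, so their coefficients are $O(\varepsilon^2)\|\xi\|$. In $t\widetilde\omega_\xi$ they are multiplied by $O(t^2)$. Therefore $t\widetilde\omega_\xi-\zeta_\xi$ has coefficients $O(\mathfrak e)\|\xi\|$.

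*The factor $R$.* The monomials without $dx$ are detected on $L_0$, which is the tangent space of a fibre $\{x,t\text{ constant}\}$. On a fibre with $t=1$ the form $\zeta_\xi$ vanishes. Thus $\widetilde\omega_\xi$ restricts there to a closed form of size $O(\varepsilon^2)\|\xi\|$. Its pull-back to the sphere $|p|=1$ vanishes by Lemma 2.1, because $\partial B_1(x)$ has mean curvature $1$.

By Lemma B.1, this restriction equals $d((1-|p|^2)\sigma_\xi)$. The form $\sigma_\xi$ is $G$-equivariant, linear in $\xi$, and $O(\varepsilon^2)\|\xi\|$ with its derivatives. Extend it to $\mathfrak P$ by writing it in terms of $Dp$. Then
$$\omega_\xi=\widetilde\omega_\xi-d\big(\chi(t)(1-|p|^2)\sigma_\xi\big)$$
keeps the previous properties, and its error term on $L_0$ vanishes at $t=1$. This gives the factor $R$. ∎

Choose a smooth map $F$ into $\mathfrak g$, defined near $\overline U$ and independent of $\varepsilon$, such that the Killing field $F(x)$ takes the value $X(x)$ at $x$. Write $F=\sum f_j\xi_j$ in a basis of $\mathfrak g$, and set
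$$\Theta=\sum_jdf_j\wedge\omega_{\xi_j}=d\Big(\sum_jf_j\,\omega_{\xi_j}\Big).$$

For $g$-unit vectors $v$ we have $\|dF(v)\|\le C$. Let $Bv$ be the value of $dF(v)$ at $x$. Then $\nabla X-B$ is the covariant derivative at $x$ of the Killing field $F(x)$, so it is skew. Hence (1.1) gives
$$\langle Bv,v\rangle\ge c_1\varepsilon t\,|v|^2\qquad\text{whenever }B_t(x)\subset U. \tag{3.2}$$

For fixed $x$ and $t$, write $t\,\Theta|_{L_S}=\theta(p,S)\operatorname{vol}$. By Proposition 3.1,
$$\theta(p,S)=\operatorname{tr}\Big(\big((mR-\operatorname{tr}(QS))S+SQS\big)B\Big)+\mathcal E(p,S). \tag{3.3}$$
Here $\mathcal E$ is a linear combination of minors of $S$ of order at least one. Its coefficients, and their derivatives in $p$, are $O(\mathfrak eR)$ for order one and $O(\mathfrak e)$ for higher orders.

### 3.2. An integral identity

Let $\Omega$ be as in Theorem A, and let $M=\partial\Omega$. Assume from now on that $\Omega$ is not a model ball.

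Then $\Omega$ contains no model ball. Otherwise, moving the centre, we would find one that touches $M$ from inside. By the strong maximum principle its boundary would be a component of $M$, and the ball would equal $\Omega$.

It follows that, for $x\in\Omega$,
$$u(x)=\min\{c(x,y):y\in M\cap\overline{B_1(x)}\}<\tfrac12.$$
Call the minimizers *nearest points*. The function $u$ is locally semiconcave. Its superdifferential $\partial u(x)$ is the convex hull of the covectors $c_x(x,y)$ at the nearest points [7, §3.4].

With $t=\sqrt{2u(x)}$, we have $B_t(x)\subset\Omega$ and $\partial u(x)\subset-tK_{x,t}$. So the graph of $\partial u$ is identified with
$$\Gamma=\{(x,t,p)\in\mathfrak P:x\in\Omega,\ t=\sqrt{2u(x)},\ -tq\in\partial u(x)\}.$$
By Appendix A, $\Gamma$ is an oriented Lipschitz manifold of dimension $m+1$. Let $\Gamma_0$ be its open subset $\{|p|<1\}$.

**Lemma 3.2.** $\displaystyle\int_{\Gamma_0}\Theta=0.$

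*Proof.* At a point of $\Gamma\setminus\Gamma_0$, strict convexity of $K_{x,t}$ forces $y$ to be a nearest point. Thus $(y,\nu)$ belongs to the outer unit normal bundle of $M$.

At almost every point of $\Gamma\setminus\Gamma_0$, the tangent plane of $\Gamma$ is therefore tangent to $\{|p|=1\}$, and $(y,\nu)$ maps it into the tangent space of that normal bundle. Since $M$ has mean curvature $1$, Lemma 2.1 and Proposition 3.1(a) show that every $\omega_\xi$ vanishes there.

For $x$ near $M$ the nearest point is unique, so $|p|=1$. Hence $\sum f_j\omega_{\xi_j}$ has compact support on $\Gamma$, and Stokes' theorem applies. ∎

### 3.3. Positivity

Fix a regular point $(x,t,p)\in\Gamma_0$, in the sense of Appendix A, with tangent plane $L\subset\mathcal C$. Write $q=\sum\lambda_iq_i$ as a finite convex combination, where $q_i\in\partial K_{x,t}$ corresponds to a nearest point $y_i=E_x(tp_i)$. Put
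$$\vartheta=\max_i|q_i-q_1|>0.$$
Let $\nu_i,a_i,\ell_i$ be the objects of Section 2 at $p_i$. Write $\ell=\ell_1$, and let $e$ be the outer unit normal of $K_{x,t}$ at $q_1$. Norms of matrices are Hilbert–Schmidt norms.

**Lemma 3.3.** *As oriented planes, $L=L_S$ for a symmetric $S\ge0$ with $Sq=Sq_1$. The quantities*
$$\mu=|\ell S|,\qquad\gamma=\operatorname{tr}(\ell S\ell^T),\qquad\beta=mR-\gamma$$
*satisfy*
$$\vartheta|S|\le C\mu,\qquad\gamma\le C\min(1,\mu),\qquad\beta|S|\ge-C\mathfrak e\mu^2. \tag{3.4}$$

*Proof.* Let $D_i$ be $a_i^2$ times the Hessian of $c(x,\cdot)|_M$ at $y_i$. Since $y_i$ is a minimum, $D_i\ge0$. Since $M$ has mean curvature $1$, equation (2.2) gives $\operatorname{tr}D_i=mR$.

*A second order inequality.* Take a vector of $L$, with components $(dx,Y)=(v,z)$. Realize it by a curve $(x(s),P(s))$ in the graph of $\partial u$, in normal coordinates centred at $x$. Thus $P(0)=-tq$ and $P'(0)=c_{xx}v-z$.

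For any $w_i\in\nu_i^\perp$ we have $u(x(s))\le c(x(s),y_i(s))$, where $y_i(s)$ is a curve in $M$ with initial velocity $a_iw_i$. At first order, using both signs of $s$, this gives
$$\langle q_i-q,v\rangle=0\quad\text{for all }i. \tag{3.5}$$

Now average the inequalities with weights $\lambda_i$ and use (A.1). By Taylor's formula in the variable $q$,
$$c_{xx}(q)-\sum\lambda_ic_{xx}(q_i)=O(\mathfrak e\vartheta^2).$$
Therefore
$$\langle z,v\rangle\ge\sum_i\lambda_i\big(2\langle\ell_iv,w_i\rangle-\langle D_iw_i,w_i\rangle\big)-C\mathfrak e\vartheta^2|v|^2. \tag{3.6}$$

*Comparison of the maps $\ell_i$.* Suppose $\delta=q_i-q_1\ne0$. By (2.3) and (3.5),
$$\ell_iv=\ell v-\langle e,v\rangle\delta+O(\mathfrak e|\delta||v|).$$
The map $\widetilde\ell=\ell+\langle e,\cdot\rangle\nu_1$ equals $I+O(\mathfrak e)$. Let $n$ be the unit vector in the direction of $(\widetilde\ell^{\,T})^{-1}\delta$. Then $\langle n,\widetilde\ell v\rangle=0$, and $\nu_1=\widetilde\ell e$. So (2.4) gives
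$$\langle n,\ell v\rangle=-\langle n,\widetilde\ell e\rangle\langle e,v\rangle=\big(\tfrac12+O(\mathfrak e)\big)|\delta|\langle e,v\rangle. \tag{3.7}$$
Consequently the reflection $O_i$ in $n^\perp$ satisfies $O_i\ell_iv=\ell v+O(\mathfrak e\vartheta|v|)$. If $\delta=0$, take $O_i=I$.

Apply (3.7) with $|\delta|=\vartheta$, and use that $\ell$ is nearly isometric on $e^\perp$. This gives
$$\vartheta|v|\le C|\ell v|. \tag{3.8}$$

Given $w\in T_x\overline M$, let $w_i$ in (3.6) be the orthogonal projection of $O_iw$ onto $\nu_i^\perp$. We obtain
$$\langle z,v\rangle\ge2\langle\ell v,w\rangle-\langle\overline Dw,w\rangle-C\mathfrak e\big(\vartheta|v||w|+\vartheta^2|v|^2\big), \tag{3.9}$$
where $\overline D\ge0$ has trace $mR$ and does not depend on $v,z,w$.

*Conclusion.* Take $w=\ell v/m$ in (3.9). With (3.8), this gives $\vartheta^2|v|^2\le C\langle z,v\rangle$. Hence $Y+k\,dx$ is an isomorphism on $L$ for every $k\ge0$.

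So $L=\{dx=SY\}$ for some endomorphism $S$, and $Y$ induces the orientation of Appendix A. Since $L$ is Lagrangian, $S$ is symmetric. Moreover $S\ge0$ and $\vartheta^2|S|\le C$. Equations (3.5) and (3.8) give $Sq=Sq_1$ and $\vartheta|S|\le C\mu$.

Finally, take $z=\ell^Tw$ and $v=S\ell^Tw$ in (3.9), and sum over an orthonormal basis of vectors $w$:
$$\gamma\le mR+C\mathfrak e(\vartheta\mu+\vartheta^2\mu^2). \tag{3.10}$$
Multiplying by $|S|$ gives $\beta|S|\ge-C\mathfrak e\mu^2$. Since $\vartheta^2\mu^2\le\vartheta^2|S|\gamma\le C\gamma$, inequality (3.10) also gives $\gamma\le C$. The bound $\gamma\le C\mu$ is immediate. ∎

**Proposition 3.4.** *If $\varepsilon$ is small, depending only on $(\overline M,\overline g)$, $U$, $X$ and $c_0$, then $\theta(p,S)\ge0$, with equality only if $S=0$.*

*Proof.* Set $\mathcal N=|\beta||S|+\mu^2$. From $mR=\beta+\gamma$, (3.4) and $\mu\le C|S|$, we have
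$$(R+\gamma)\mu\le C\mathcal N. \tag{3.11}$$

*Step 1: replace $p$ by $p_1$.* The main term of (3.3) does not change, because $Sq=Sq_1$.

The compression of $S$ to $e^\perp$ has trace at most $C\gamma$. By interlacing, all eigenvalues of $S$ except the largest are at most $C\gamma\le C'$. So its minors of order at least two are $O(\gamma|S|)$. Since $|p-p_1|\le C\vartheta$,
$$|\theta(p,S)-\theta(p_1,S)|\le C\mathfrak e\,\vartheta|S|(R+\gamma)\le C'\mathfrak e\mathcal N. \tag{3.12}$$

*Step 2: remove one entry of $S$.* Write $S=s\,e\otimes e+S'$, where $s=\langle Se,e\rangle$. Then $\ell S'=\ell S$.

All entries of $S'$ are $O(\mu)$, and those of its $e^\perp$-block are also bounded. A term of a minor contains at most two entries outside this block. So the minors of $S'$ of order at least two are $O(\mu^2)$.

At $p_1$ we have $Q=\ell^T\ell+O(\mathfrak e)$. By (3.3) and (3.11),
$$\theta(p_1,S')=\operatorname{tr}\big((\beta S'+S\ell^T\ell S)B\big)+O(\mathfrak e\mathcal N). \tag{3.13}$$

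*Step 3: the remaining entry.* The estimate in (3.3) is too weak for $s$, so we compute its contribution exactly.

Let $e,z_1,\dots,z_m$ be a positive orthonormal basis. At $(x,t,p_1)$, consider the vectors of $\mathcal C$ given in the coordinates $(dx,Y)$ by
$$V_0=(e,0),\qquad V_k=(Sz_k,z_k),\quad k=1,\dots,m.$$
By multilinearity,
$$\theta(p_1,S)-\theta(p_1,S')=s\,t\,\Theta(V_0,V_1,\dots,V_m).$$

The covector $c_{xy}(e,\cdot)$ is a nonzero multiple of $\nu_1$. This has two consequences.

- All the $V_k$ satisfy $dy(V_k)\perp\nu_1$. So $d\psi(V_k)=0$, and they are tangent to $\{|p|=1\}$.
- We have $dy(V_0)=D\nu(V_0)=0$.

By Proposition 3.1(a), it follows that $\Theta(V_0,\dots,V_m)=\omega^\natural_\xi(V_1,\dots,V_m)$, with $\xi=dF(e)$.

Differentiate $\nu=c_y/|c_y|$. On the span of $V_1,\dots,V_m$ we find $D\nu=A\,dy$, where
$$A=|c_y|^{-1}\big(c_{yy}|_{\nu_1^\perp}-a_1^{-2}\,\ell S\ell^T\big).$$
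By (2.2), $\operatorname{tr}A-m=\beta/(a_1^2|c_y|)$.

Invariance of $c$ gives $\langle c_y,\xi(y_1)\rangle=-\langle c_x,\xi(x)\rangle$. Hence $\langle\xi(y_1),\nu_1\rangle=\langle Be,e\rangle+O(\mathfrak e)$. Lemma 2.1 now yields
$$\theta(p_1,S)-\theta(p_1,S')=s\beta\big(\langle Be,e\rangle+O(\mathfrak e)\big). \tag{3.14}$$

*Step 4.* Combining (3.12)–(3.14),
$$\theta(p,S)=\operatorname{tr}\big((\beta S+S\ell^T\ell S)B\big)+O(\mathfrak e\mathcal N).$$
Both $S$ and $S\ell^T\ell S$ are symmetric and nonnegative, and the trace of the latter is $\mu^2$. If $\beta<0$, then $|\beta||S|\le C\mathfrak e\mu^2$ by (3.4). So (3.2) gives
$$\theta(p,S)\ge\big(c_1\varepsilon t-C\varepsilon^2t^2\big)\big(\max(\beta,0)\,|S|+\mu^2\big).$$
For $\varepsilon<c_1/C$ this is positive unless $\mu=0$. In that case $S=0$, by (3.4). ∎

*Proof of Theorem A.* Suppose that $\Omega$ is not a model ball. By Lemma 3.2 and Proposition 3.4, $dx=0$ almost everywhere on $\Gamma_0$. Thus $x$ is locally constant on the Lipschitz manifold $\Gamma_0$.

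Let $x$ be a maximum point of $u$, and let $t=\sqrt{2u(x)}<1$. Consider the set of $p$ in the open unit ball for which $(x,t,p)\in\Gamma$. It contains $0$ and is closed in the open ball. It is also open, by invariance of domain, because near each such point the manifold $\Gamma$ lies in the fibre over $(x,t)$.

So this set is the whole open ball. Passing to the closure, every point of $\partial B_t(x)$ is a nearest point. Hence $\partial B_t(x)\subset M$ has mean curvature $1$. This contradicts (2.2), since $R>0$. ∎

## 4. Applications to Berger spheres

The group $\mathrm U(n+1)$ acts by isometries of $g_\alpha$, transitively on points and on hemispheres. So it suffices to consider
$$U=\{f>0\},\qquad\text{where }z_0=f+ik$$
is the first coordinate of $\mathbb C^{n+1}$. Let $T=iz$, and let $\nabla f$ denote the round gradient.

### 4.1. Rigidity for $\alpha>1/2$

**Lemma 4.1.** *The vector field $X=-\nabla f+(1-1/\alpha)\,kT$ satisfies*
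$$\mathcal L_Xg_\alpha=2f\,\big(g_1+2(\alpha-1)\eta^2\big).$$

*Proof.* We have $\eta(\nabla f)=-k$ and $\iota_{\nabla f}d\eta=2(dk-f\eta)$. Hence, with symmetric products,
$$\mathcal L_{\nabla f}g_1=-2fg_1,\quad\mathcal L_{\nabla f}\eta=dk-2f\eta,\quad\mathcal L_{kT}g_1=2\,dk\,\eta,\quad\mathcal L_{kT}\eta=dk.$$
For $X=-\nabla f+\sigma kT$, with $\sigma$ constant, this gives
$$\mathcal L_Xg_\alpha=2fg_1+4(\alpha-1)f\eta^2+2(\alpha\sigma-\alpha+1)\,dk\,\eta.$$
The last term vanishes for $\sigma=1-1/\alpha$. ∎

*Proof of Theorem B(a).* For $\alpha>1/2$, Lemma 4.1 reads
$$\mathcal L_Xg_\alpha=2f\,g_{2\alpha-1},$$
and $g_{2\alpha-1}$ is positive definite. Since $f$ is comparable to the distance from $\partial U$, condition (1.1) holds.

Let $M\subset\overline U$ be as in the statement. One component of its complement contains the opposite open hemisphere. The other component $\Omega$ lies in $U$.

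At a point of $M$ where $f$ attains its minimum on $\overline\Omega$, the domain $\Omega$ lies inside a hemisphere tangent to $M$. All hemispheres are congruent. So the mean curvature of $M$ for the outer normal is bounded below by a constant depending only on $n$ and $\alpha$. If $|H|$ is large, this mean curvature therefore equals $|H|$, and Theorem A applies.

Model balls are invariant under the isotropy group of their centre, by Proposition 2.2. ∎

### 4.2. Tubes for $\alpha<1/2$

The following examples also show that Theorem A fails without the hypothesis on $X$. They are tubes around closed geodesics, as in Mazzeo and Pacard [15]. For $n=1$ such examples were obtained by Liu and Ma [14], by a different method.

*Proof of Theorem B(b).* Write $z=(z_0,z')$ and $\rho=|z'|^2$. The circle action $(z_0,z')\mapsto(z_0,e^{is}z')$ is isometric, and it is free on $\{0<\rho<1\}$. Let $N$ be the Riemannian quotient of this set, which has dimension $2n$.

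The orbits have length $2\pi\Lambda$, where
$$\Lambda^2=\rho+(\alpha-1)\rho^2 .$$
This function has a nondegenerate maximum at $\rho_*=1/(2-2\alpha)$, and $\rho_*<1$ because $\alpha<1/2$.

The preimage of a hypersurface of $N$ has mean curvature $H$ exactly when
$$\operatorname{div}\nu+\langle\nabla\log\Lambda,\nu\rangle=2nH.$$
Put $r=(2n-1)/(2nH)$. Let $b_\rho\in N$ be the orbit of $(\sqrt{1-\rho},\sqrt\rho,0,\dots,0)$, with $\rho$ in a small closed interval around $\rho_*$.

Consider the radial graphs $\exp_{b_\rho}(r(1+w(p))p)$, $|p|=1$. As in Proposition 2.2, for small $r$ there is a unique small pair $(w,a)$, continuous in $\rho$, with $w$ orthogonal to the linear functions and
$$r\big(\operatorname{div}\nu+\langle\nabla\log\Lambda,\nu\rangle\big)=2n-1+\langle a,p\rangle.$$
For $w=0$, the left side equals $2n-1+r\langle\nabla\log\Lambda(b_\rho),p\rangle+O(r^2)$. Hence
$$w=O(r^2),\qquad a=r\,\nabla\log\Lambda(b_\rho)+O(r^2).$$

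Complex conjugation and the sign change of $z_2,\dots,z_n$ induce isometries of $N$ that preserve $\Lambda$ and fix $b_\rho$. By uniqueness they fix $a$. Their common fixed vectors are the multiples of $\nabla\rho$. Thus
$$a=\big(r\,(\log\Lambda)'(\rho)+O(r^2)\big)\nabla\rho.$$

For small $r$ the coefficient changes sign on our interval, so it vanishes for some $\rho$. The corresponding small sphere lifts to an embedded $\mathbb S^1\times\mathbb S^{2n-1}$ with mean curvature $H$. On it, $\operatorname{Re}z_0=\sqrt{1-\rho}+O(r)>0$. ∎

## Appendix A. Graphs of superdifferentials

Let $u$ be locally semiconcave on an oriented manifold of dimension $m+1$, and let $\Gamma=\{(x,P):P\in\partial u(x)\}$.

In an oriented chart, $\frac K2|x|^2-u$ is convex for large $K$. By Minty's theorem, see [2], the map $(x,P)\mapsto(K+1)x-P$ is locally a bi-Lipschitz homeomorphism from $\Gamma$ onto an open subset of $\mathbb R^{m+1}$. So $\Gamma$ is a Lipschitz manifold.

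Along a Lipschitz curve in $\Gamma$, the superdifferential inequality, used in both directions, gives $(u\circ x)'=\langle P,x'\rangle$ almost everywhere. Thus $du=\langle P,dx\rangle$ on $\Gamma$. Taking the exterior derivative, almost every tangent plane is Lagrangian.

We call a point *regular* if the Minty parametrization and $u\circ x$ are differentiable there and the tangent plane is Lagrangian. Almost every point is regular.

On a tangent plane we have $\langle dP,dx\rangle\le K|dx|^2$. So $A\,dx-dP$ is an isomorphism on it for every symmetric $A>KI$. By connectedness, all these isomorphisms define the same orientation. A change of chart alters $dP$ by a symmetric multiple of $dx$, apart from the linear change of frame, so this orientation is independent of the chart. It agrees with the orientation of the Minty coordinates.

Hence $\Gamma$ is oriented, and Stokes' theorem holds on it. With a Riemannian metric, the orientation is the one given by $k\,dx-DP$ for large $k$.

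Each tangent vector $(v,P')$ at a regular point is realized by the image $(x(s),P(s))$ of a straight line in Minty coordinates. Take $x(0)=0$. Since $P(s)-P(0)=sP'+o(s)$ and $x'$ is bounded, integration by parts gives
$$u(x(s))-u(0)-\langle P(0),x(s)\rangle=\int_0^s\langle P(\sigma)-P(0),x'(\sigma)\rangle\,d\sigma=\tfrac12s^2\langle P',v\rangle+o(s^2). \tag{A.1}$$

## Appendix B. Primitives vanishing on the boundary

**Lemma B.1.** *Let $\mathbb D$ be the closed unit ball of $\mathbb R^{m+1}$, $m\ge2$. Let $\omega$ be a smooth closed $m$-form on $\mathbb D$ whose pull-back to $\partial\mathbb D$ vanishes. Then $\omega=d((1-|p|^2)\sigma)$ for a smooth form $\sigma$. The map $\omega\mapsto\sigma$ can be chosen linear, rotation equivariant and continuous in the $C^\infty$ topology.*

*Proof.* Let $\sigma_0$ be the radial primitive of $\omega$. Its pull-back to $\mathbb S^m$ is a closed $(m-1)$-form, hence exact. Take the Hodge primitive of this pull-back, extend it homogeneously, and multiply by $\chi(|p|)$ to obtain a form $\phi$ on $\mathbb D$. Then $\sigma_1=\sigma_0-d\phi$ is a primitive of $\omega$ whose pull-back to $\partial\mathbb D$ vanishes.

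Put $s=1-|p|^2$ and $\sigma_2=-\frac12\iota_p\sigma_1$. The form $\sigma_1-ds\wedge\sigma_2$ vanishes at every point of $\partial\mathbb D$, so it equals $s\sigma_3$ for a smooth form $\sigma_3$. Therefore
$$\sigma_1=s(\sigma_3-d\sigma_2)+d(s\sigma_2),$$
and we take $\sigma=\sigma_3-d\sigma_2$. Each step is linear, equivariant and continuous. ∎
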